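\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\D}{\mathbf{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\smd}{\operatorname{smd}}
\newcommand{\wdim}{\operatorname{w.dim}}
\newcommand{\fd}{\operatorname{fd}}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}
\newtheorem*{idea*}{Idea}
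\newtheorem*{remark*}{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Representability theorems via von Neumann regular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every dg algebra over a field admits a morphism to a graded von Neumann regular algebra which detects compactness of bimodules, and which detects nilpotence with the absolute exponent six. No finiteness or boundedness hypothesis is required.

We use this morphism to prove a converse to the representability theorem of Bondal and Van den Bergh. A dg algebra is smooth exactly when representability holds with all von Neumann regular coefficients. A proper dg algebra is smooth exactly when its tensor product with every von Neumann regular algebra is strongly generated.
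\end{abstract}

\maketitle

\section{Introduction}

A representability theorem turns a functor into an object. For the small triangulated categories of algebra and geometry, such theorems start from a hypothesis on how objects are built from generators. Bondal and Van den Bergh \cite{BV} and Rouquier \cite{Rou} ask for a strong generator. Neeman \cite{Nee18} asks for approximability, and Manali Rahul \cite{MR} asks for $\mathcal G$-approximability with respect to a metric.

All of these are sufficient conditions. We find a condition which is also necessary, by letting the coefficients of the functor range over the noncommutative counterparts of fields. There are two steps.
\begin{enumerate}
\item We construct, for an arbitrary dg algebra, a single ``point'' which does the work done for a scheme by all of its residue fields.
\item We use this point to show that representability with coefficients characterises smoothness, and to prove a noncommutative form of the principle that smooth means geometrically regular.
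\end{enumerate}
The next two subsections describe these steps. Throughout, $k$ is an arbitrary field.

\subsection{Points of a dg algebra}

A ring $R$ is \emph{von Neumann regular} if each $b\in R$ has an \emph{inner inverse}, that is, an element $q$ with $bqb=b$. These are the rings of weak global dimension zero. For a graded ring we impose the condition on homogeneous elements only, and we view graded algebras as dg algebras with zero differential.

\begin{definition*}
A \emph{point} of a dg algebra $A$ is a morphism of dg algebras $A\to\cR$, where $\cR$ is quasi-isomorphic to a graded von Neumann regular algebra.
\end{definition*}

\begin{example*}
The residue fields of a commutative algebra are points, and so is the skew field of fractions of the Weyl algebra. A left dg module $V$ gives the point $A\to\End_k(V)$.

Residue fields detect tensor nilpotence, by the theorem of Hopkins, Neeman and Thomason \cite{Hop,Nee92,Tho}. They do not bound the exponent, as the element $x\in k[x]/(x^n)$ shows. Nor do they detect compactness: the $k[x]$-module $k(x)$ has perfect derived fibres but is not perfect.
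\end{example*}

Both defects disappear when noncommutative points are allowed. We write $\D(A,B)$ for the derived category of dg $A$-$B$-bimodules. A morphism is \emph{phantom} if it vanishes on every map from a compact object.

\begin{theoremintro}[Theorems \ref{thm:point}, \ref{thm:nil} and \ref{thm:compact}]\label{A}
Every dg algebra $A$ has a point $A\to\cR$ such that the following hold for every dg algebra $B$.
\begin{enumerate}
\item Let $\theta_1,\dots,\theta_6$ be composable morphisms in $\D(A,B)$. If each $\cR\otimes_A\theta_i$ is phantom in $\D(\cR,B)$, then $\theta_6\cdots\theta_1$ is phantom.
\item An object $M\in\D(A,B)$ is compact if and only if $\cR\otimes_AM\in\D(\cR,B)$ is compact.
\end{enumerate}
\end{theoremintro}

The exponent is independent of $A$ and $B$. In particular it does not grow with any kind of dimension.

\begin{idea*}
We build the diagonal bimodule $A$ in six steps from bimodules on which $\cR$ acts, allowing filtered colimits within each step. This is a weak, noncommutative form of descendability in the sense of Mathew \cite{Mat}. Three classical constructions go into it.
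\begin{enumerate}
\item Making the differential inner replaces $A$ by an ordinary algebra $S$; see for example \cite{Bec}.
\item Following Auslander \cite{Aus}, $S$ is a corner of an algebra $\Lambda$ of weak global dimension at most two.
\item Freely adjoining inner inverses, as in \cite{GMM,Ber16}, embeds $\Lambda$ in a von Neumann regular algebra $\Lambda'$.
\end{enumerate}
The key observation is that $\Lambda'/\Lambda$ is filtered by bimodules of the form $X\otimes_kY$. The filtration is transfinite, but by (2) every layer has flat dimension at most four. So $\Lambda'/\Lambda$ has a flat resolution with five terms, and $\Lambda'$ supplies the sixth step.
\end{idea*}

\begin{remark*}
Points which detect nilpotence have been constructed for commutative ring spectra \cite{BSY} and for rigid tensor categories \cite{BHR}. Those constructions use a symmetric monoidal structure, which we do not have.
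\end{remark*}

\subsection{Representability results}

A dg algebra $A$ is \emph{smooth} if $A$ is compact in $\D(A,A)$, and \emph{proper} if $H^*(A)$ is finite dimensional. Following Orlov \cite{Orl}, it is \emph{regular} if $\Perf(A)$ has a strong generator. We recall the basic result in this setting.

\begin{theorem*}[{\cite[Theorem 1.3]{BV}}]
Let $A$ be regular and proper. A cohomological functor $F\colon\Perf(A)^{\op}\to\operatorname{Mod}(k)$ is representable if $\bigoplus_iF(\Sigma^{-i}A)$ is finite dimensional.
\end{theorem*}

The theorems of \cite{Nee18,MR} allow coefficients in a commutative noetherian ring. To\"en and Vaqui\'e \cite[Lemma 2.8]{TV} allow coefficients in any dg algebra $B$: if $A$ is smooth, then every $B\otimes A$-module which is perfect over $B$ is perfect. Such a module is the same as a quasi-functor $\Perf(A)^{\op}\to\Perf(B)$, and the conclusion says that a compact object represents it. Their converse is obtained by taking $B=A^{\op}$, so the coefficients are as complicated as $A$ itself. We show that coefficients of dimension zero are enough.

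\begin{theoremintro}[Theorem \ref{thm:smooth}]\label{B}
An arbitrary dg algebra $A$ is smooth if and only if, for every graded von Neumann regular algebra $R$, every dg $R\otimes A$-module which is perfect over $R$ is perfect over $R\otimes A$.
\end{theoremintro}

Smooth dg algebras are regular \cite{Lun}. The converse is known for proper connective dg algebras under a separability hypothesis, see \cite[\S5]{RS} and \cite[Proposition 2.10]{Han}. Those arguments rely on simple modules, which a general proper dg algebra does not have. The following criterion needs no such hypothesis.

\begin{theoremintro}[Theorem \ref{thm:proper}]\label{C}
For a proper dg algebra $A$, the following are equivalent.
\begin{enumerate}
\item $A$ is smooth.
\item $R\otimes A$ is regular for every ungraded von Neumann regular algebra $R$.
\item For every graded von Neumann regular algebra $R$, a cohomological functor $F$ on $\Perf(R\otimes A)$ is representable whenever $\bigoplus_iF(\Sigma^{-i}(R\otimes A))$ is finitely presented over $R$.
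\end{enumerate}
If in \textup{(2)} the free module always generates in $n$ steps, then the free bimodule builds the diagonal in $12n$ steps.
\end{theoremintro}

The last assertion bounds the diagonal dimension of \cite{EL} from above by generation times. The familiar inequality goes in the other direction. Without properness, condition (2) implies that $B\otimes A$ is regular for \emph{every} regular dg algebra $B$, see Theorem \ref{thm:universal}. For ordinary algebras we obtain an exact formula.

\begin{theoremintro}[Theorem \ref{thm:formula}]\label{Dintro}
For every $k$-algebra $A$, the flat dimension of $A$ as a bimodule is the supremum of the weak global dimensions of $R\otimes A$, where $R$ runs over the von Neumann regular $k$-algebras.
\end{theoremintro}

\begin{remark*}
We do not decide whether, over a perfect field, the single case $R=k$ suffices in Theorem \ref{C}(2). Section \ref{sec:examples} shows that commutative fields do not suffice for Theorems \ref{A}(1), \ref{B} or \ref{Dintro}. For Theorem \ref{A}(1) they fail already for finite dimensional algebras over $\mathbb C$.
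\end{remark*}

\section{Background and notation}

Gradings are cohomological, $\Sigma$ is the suspension, and $\otimes$ means $\otimes_k$. Algebras are unital $k$-algebras, and they are ungraded unless called graded or dg. Tensor products over dg algebras are derived. Cohomological functors are contravariant, $k$-linear, and take values in $\operatorname{Mod}(k)$.

\begin{notation}
For a dg algebra $C$, we write $\D(C)$ for the derived category of right dg modules and $\Perf(C)$ for its subcategory of compact objects. Thus $\D(A,B)=\D(A^{\op}\otimes B)$. We put $A^e=A^{\op}\otimes A$.

For classes of objects $\mathsf U$ and $\mathsf V$, the class $\mathsf U\star\mathsf V$ consists of the middle terms of triangles $U\to X\to V\to\Sigma U$ with $U\in\mathsf U$ and $V\in\mathsf V$. The closure of $\mathsf U$ under summands is $\smd(\mathsf U)$. If $\mathsf U$ consists of the finite sums of shifts of $G$, then $\langle G\rangle_n=\smd(\mathsf U^{\star n})$. Allowing arbitrary sums gives $\overline{\langle G\rangle}_n$.
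\end{notation}

If $\Perf(C)$ has a strong generator, then every classical generator is strong. So $C$ is regular exactly when $\Perf(C)=\langle C\rangle_n$ for some $n$.

\begin{remark}\label{rem:cells}
We use three standard facts, see \cite{Kel,Chr,Rou}.
\begin{enumerate}
\item Every dg module is quasi-isomorphic to a semifree one, which is the filtered union of its finite semifree submodules.
\item If $K$ is compact, then $\Hom(K,-)\cong H^0(-\otimes_CK^\vee)$, and this functor commutes with filtered colimits of dg modules. Here $K\mapsto K^\vee$ is a duality between $\Perf(C)$ and $\Perf(C^{\op})$.
\item A morphism is a \emph{ghost} if it vanishes on cohomology. A composite of $n$ ghosts vanishes on every map from an object of $\langle C\rangle_n$.
\end{enumerate}
\end{remark}

The next lemma is also well known.

\begin{lemma}\label{lem:phantom}
Let $\theta\colon M\to N$ be a morphism in $\D(C)$.
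\begin{enumerate}
\item $\theta$ is phantom if and only if $H^*(\theta\otimes_CW)=0$ for all $W\in\D(C^{\op})$.
\item If $\theta$ is phantom and $T\in\D(C,C')$, then $\theta\otimes_CT$ is phantom.
\item If $\theta$ is phantom and every $H^i(N)$ is finite dimensional, then $\theta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Remark \ref{rem:cells}(2), $\theta$ is phantom exactly when the vanishing in (1) holds for compact $W$. Remark \ref{rem:cells}(1) extends it to all $W$. Part (2) follows from (1) by associativity of the tensor product.

For (3), put $W=\Hom_k(N,k)$. Then $N\cong\Hom_k(W,k)$ in $\D(C)$, so $\Hom(M,N)$ is the linear dual of $H^0(M\otimes_CW)$. The functional corresponding to $\theta$ factors through $H^0(\theta\otimes_CW)$, which is zero by (1).
\end{proof}

In particular, for $L\in\D(A',A)$ the functor $L\otimes_A-\colon\D(A,B)\to\D(A',B)$ preserves phantoms, as it is given by tensoring with the bimodule $L\otimes B$.

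\begin{remark}\label{rem:vnr}
We refer to \cite[Chapter 1]{Goo} for the following facts, whose proofs carry over to graded rings. Von Neumann regular rings are closed under products, opposites and corners $eRe$, and include the rings $\End_k(V)$. Over such a ring every module is flat, and every finitely generated submodule of a projective module is a summand. So the finitely presented modules are projective, and they are closed under kernels, cokernels and extensions.

A dg module with projective cohomology is quasi-isomorphic to its cohomology. It follows that a dg module over a graded von Neumann regular algebra is perfect exactly when its cohomology is finitely presented.
\end{remark}

\section{Regular hulls of algebras}

This section concerns ordinary algebras and modules.

\begin{definition}
Let $B$ be an algebra. The \emph{elementary} $B$-bimodules form the smallest class which is closed under isomorphisms, extensions and filtered colimits, and which contains $X\otimes Y$ for every left module $X$ and right module $Y$.
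\end{definition}

Elementary bimodules are closed under direct sums. They remain elementary after restriction along a homomorphism of algebras.

Normal forms for adjoining an inner inverse are due to Bergman \cite{Ber16}. We need the bimodule structure, so we give a proof in a form which displays it.

\begin{lemma}\label{lem:one}
Let $b$ be an element of an algebra $B$, and let $B'=B\langle q\rangle/(bqb-b)$, where $B\langle q\rangle$ is the free product of $B$ and $k[q]$. Then $B\to B'$ is injective and $B'/B$ is an elementary $B$-bimodule.
\end{lemma}

\begin{proof}
Put $U=Bb$ and $V=bB$. For $u=xb\in U$ and $v=by\in V$, define
\[u*v=xby=xv=uy.\]
The last two expressions show that $u*v$ depends on neither $y$ nor $x$.

As a vector space, $B\langle q\rangle$ is the nonunital tensor algebra $T^+(B)=\bigoplus_{n\ge0}B^{\otimes(n+1)}$, where $s_0\otimes\cdots\otimes s_n$ corresponds to $s_0qs_1q\cdots qs_n$. Under this identification, the ideal of $B\langle q\rangle$ generated by $bqb-b$ becomes the ideal of $T^+(B)$ generated by the elements $u\otimes v-u*v$.

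Choose a basis of $U\cap V$, extend it to bases of $U$ and of $V$, and extend their union to a basis of $B$. Call the basis elements letters. Consider the reductions $u\otimes v\mapsto u*v$, for letters $u\in U$ and $v\in V$. They shorten words. The only ambiguities are the words $u\otimes w\otimes v$ with $u=xb\in U$, $w\in U\cap V$ and $v=by\in V$. Here $u*w=xw$ is a combination of letters in $U$, and $w*v=wy$ is a combination of letters in $V$. So both ways of reducing continue, and they end at
\[(u*w)*v=xwy=u*(w*v).\]
The diamond lemma \cite[Theorem 1.2]{Ber78} now says that the nonempty irreducible words form a basis of $B'$. In particular, $B\to B'$ is injective.

Let $F_n\subseteq B'$ be the image of the words of length at most $n+1$. It is a sub-bimodule, with basis the irreducible words of length at most $n+1$. Hence $F_0=B$, and for $n\ge1$,
\[F_n/F_{n-1}\cong B^{\otimes(n+1)}\Big/\sum_{i=0}^{n-1}B^{\otimes i}\otimes U\otimes V\otimes B^{\otimes(n-1-i)},\]
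where $B$ acts on the two outer factors. For $n=1$ there is an exact sequence
\[0\to (B/U)\otimes V\to F_1/F_0\to B\otimes(B/V)\to0.\]
For $n\ge2$, the quotient is a direct sum indexed by the irreducible middle words $s_1\otimes\cdots\otimes s_{n-1}$. The summand belonging to such a word is $X\otimes Y$, where
\[X=\begin{cases}B/U&\text{if }s_1\in V,\\ B&\text{otherwise,}\end{cases}\qquad
Y=\begin{cases}B/V&\text{if }s_{n-1}\in U,\\ B&\text{otherwise.}\end{cases}\]
So every $F_n/F_{n-1}$ is elementary, and therefore so is $B'/B$.
\end{proof}

\begin{proposition}\label{prop:hull}
Every algebra $B$ embeds in a von Neumann regular algebra $R$ such that $R/B$ is an elementary $B$-bimodule.
\end{proposition}

\begin{proof}
Well-order the elements of $B$. Adjoin inner inverses for them one at a time using Lemma \ref{lem:one}, and take unions at limit ordinals. By transfinite induction, the quotient of each stage by $B$ is elementary over $B$. We obtain $B\subseteq B_1$ such that $B_1/B$ is elementary and every element of $B$ has an inner inverse in $B_1$. Repeat this to get $B\subseteq B_1\subseteq B_2\subseteq\cdots$, and let $R$ be the union.
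\end{proof}

To shorten the filtration we use Auslander's observation \cite{Aus} that finitely presented functors have projective dimension at most two.

\begin{lemma}\label{lem:auslander}
Every algebra $S$ has the form $e\Lambda e$, where $\Lambda$ is an algebra of weak global dimension at most two and $e\in\Lambda$ is an idempotent.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be a set of representatives for the finitely presented right $S$-modules, with $S\in\mathcal M$. Let $I=\bigoplus_{M,N\in\mathcal M}\Hom_S(M,N)$, with composition as product, and let $\Lambda=k\oplus I$ be its unitalisation. Write $e_M$ for the identity of $M$, and put $e=e_S$. Then $e\Lambda e=S$.

For a finitely presented module $M$, put $h(M)=\bigoplus_{N\in\mathcal M}\Hom_S(M,N)$. This is a cyclic projective left $\Lambda$-module, equal to $\Lambda e_M$ if $M\in\mathcal M$. These modules are closed under finite sums. Every map $h(M_1)\to h(M_0)$ is induced by a map $f\colon M_0\to M_1$, and
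\[0\to h(\operatorname{coker}f)\to h(M_1)\to h(M_0)\]
is exact. So the cokernel of $h(M_1)\to h(M_0)$ has projective dimension at most two.

Let $X$ be any left $\Lambda$-module. Every element of $IX$ is fixed by a finite sum of the $e_M$, so $IX$ is a quotient of a direct sum of modules $h(M)$. The same applies to the kernel of this quotient map. Hence $IX$ is a filtered colimit of cokernels as above, and has flat dimension at most two. The module $X/IX$ is a sum of copies of $\Lambda/I$. This has projective dimension at most one, because $I=\bigoplus_M\Lambda e_M$. So $X$ has flat dimension at most two.
\end{proof}

\begin{theorem}\label{thm:ring}
For every algebra $S$ there are a homomorphism $S\to R$ to a von Neumann regular algebra and exact sequences of $S$-bimodules
\[0\to S\to L\to Q\to0,\qquad 0\to L_4\to L_3\to L_2\to L_1\to L_0\to Q\to0,\]
such that each of $L,L_0,\dots,L_4$ is a filtered colimit, in the category of $S$-bimodules, of restrictions of $S$-$R$-bimodules.
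\end{theorem}

\begin{proof}
Write $S=e\Lambda e$ as in Lemma \ref{lem:auslander}, and choose $\Lambda\subseteq\Lambda'$ as in Proposition \ref{prop:hull}. Weak global dimension is left-right symmetric, so left and right $\Lambda$-modules have flat resolutions of length two. Tensoring two such resolutions over $k$ shows that every bimodule $X\otimes Y$ has flat dimension at most four over $\Lambda^e$. This bound is preserved by extensions and filtered colimits, so it holds for $\Lambda'/\Lambda$. Choose a resolution by flat bimodules
\[0\to P_4\to\cdots\to P_0\to\Lambda'/\Lambda\to0.\]
Put $L=e\Lambda'e$, $Q=e(\Lambda'/\Lambda)e$ and $L_i=eP_ie$. Since $e(-)e$ is exact, we get the two exact sequences.

Now let
\[R=e\Lambda'e\times\End_k(\Lambda e)^{\op}.\]
This algebra is von Neumann regular. The algebra $S$ maps to the first factor by inclusion, and to the second by its right action on $\Lambda e$. Then $L$ is an $S$-$R$-bimodule through the first factor, and $e\Lambda\otimes\Lambda e$ is an $S$-$R$-bimodule through the second. By Lazard's theorem \cite{Laz}, a flat module is a filtered colimit of finitely generated free modules. So each $L_i$ is a filtered colimit of finite sums of copies of $e\Lambda\otimes\Lambda e$.
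\end{proof}

\section{The point of a dg algebra}

Fix a dg algebra $A$. We transfer Theorem \ref{thm:ring} to $A$ by making its differential inner.

\begin{notation}\label{not:delta}
Let $S=A\oplus A\delta$ be the graded algebra obtained from $A$ by adjoining an element $\delta$ of degree one, subject to
\[\delta^2=0,\qquad \delta a-(-1)^{|a|}a\delta=da.\]
Write $S^n$ for its homogeneous components. From now on we regard $S$ as an ungraded algebra. For an $S$-bimodule $M$, define a complex
\[M^\delta=\bigoplus_{n\in\mathbb Z}Mt^n,\qquad |mt^n|=n,\qquad d(mt^n)=\big(\delta m-(-1)^nm\delta\big)t^{n+1}.\]
The symbol $t$ is central, with no signs, so $d$ is the graded commutator with the square-zero element $\delta t$. Hence $S^\delta$ is a dg algebra and $M^\delta$ is a dg $S^\delta$-bimodule. The rule $a\mapsto at^{|a|}$ defines a morphism of dg algebras $A\to S^\delta$.
\end{notation}

We thus have an exact functor $(-)^\delta$ from $S$-bimodules to dg $A$-bimodules, and it commutes with filtered colimits. A homomorphism $S\to R$ gives a morphism of dg algebras $A\to R^\delta$. If $M$ is an $S$-$R$-bimodule, then $M^\delta$ is a dg $A$-$R^\delta$-bimodule.

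\begin{lemma}\label{lem:split}
The morphism $A\to S^\delta$ is a split monomorphism in $\D(A,A)$.
\end{lemma}

\begin{proof}
The dg $A$-bimodule $S^\delta$ is the direct sum of $S_0=\bigoplus_nS^nt^n$ and $\bigoplus_{m\ne n}S^mt^n$, and $A$ maps into $S_0$. We may identify $S_0$ with $A\oplus A\delta$, where $d(a\delta)=(da)\delta$.

Enlarge $S_0$ to the left module $N=S_0\oplus A\epsilon$, with $|\epsilon|=0$, and put
\[\epsilon a=a\epsilon+|a|\,a,\qquad d(a\epsilon)=(da)\epsilon-(-1)^{|a|}a\delta.\]
The first formula defines a bimodule structure because $a\mapsto|a|\,a$ is a derivation. The second gives $d^2=0$ and the left Leibniz rule. For the right Leibniz rule we compute
\begin{align*}
(d\epsilon)a+\epsilon\,da&=-da-(-1)^{|a|}a\delta+(da)\epsilon+(|a|+1)\,da\\
&=d(a\epsilon)+|a|\,da=d(\epsilon a).
\end{align*}
So $N$ is a dg bimodule. The complex $N/A=A\delta\oplus A\epsilon$ is the cone of an isomorphism, hence acyclic. Therefore the composite $A\to S^\delta\to S_0\to N$ is a quasi-isomorphism.
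\end{proof}

\begin{lemma}\label{lem:formal}
Let $S\to R$ be a homomorphism with $R$ von Neumann regular. Then $R^\delta$ is quasi-isomorphic to $R_0[t^{\pm1}]$ with zero differential, where $R_0$ is von Neumann regular and $|t|=1$. In particular, $A\to R^\delta$ is a point.
\end{lemma}

\begin{proof}
Consider left multiplication by $\delta$ on the right module $R$. By Remark \ref{rem:vnr} we can write $R=\delta R\oplus H\oplus Z$, with $\delta R\oplus H$ the kernel of this map. Let $p$ be the projection onto $H$. Let $h$ be the inverse of the isomorphism $Z\to\delta R$, extended by zero on $H\oplus Z$. Viewed as elements of $R=\End_R(R)$, they satisfy
\[\delta p=p\delta=0,\qquad hp=ph=0,\qquad\delta h+h\delta=1-p.\]
So $dp=0$ and $d(ht^{-1})=1-p$ in $R^\delta$.

The four Peirce components of $R^\delta$ with respect to $p$ are subcomplexes. The three which involve $1-p$ are acyclic: multiplying a cycle by $\pm ht^{-1}$ on the appropriate side gives a primitive for it in the same component. The fourth is $(pRp)[t^{\pm1}]$, with zero differential. Hence the inclusion and the projection
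\[R^\delta\longleftarrow pR^\delta p\times(1-p)R^\delta(1-p)\longrightarrow(pRp)[t^{\pm1}]\]
are quasi-isomorphisms of dg algebras. Take $R_0=pRp$.
\end{proof}

\begin{definition}
For a point $A\to\cR$, let $\mathsf L(\cR)\subseteq\D(A,A)$ consist of the objects isomorphic to a filtered colimit, in the category of dg $A$-bimodules, of restrictions of dg $A$-$\cR$-bimodules. This class is closed under shifts.
\end{definition}

\begin{theorem}\label{thm:point}
Every dg algebra $A$ has a point $A\to\cR$ such that
\[A\in\smd\big(\mathsf L(\cR)^{\star6}\big).\]
Moreover, $\cR$ is quasi-isomorphic to $R_0[t^{\pm1}]$ for a von Neumann regular algebra $R_0$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:ring} to the algebra $S$ of Notation \ref{not:delta}, and put $\cR=R^\delta$. By Lemma \ref{lem:formal}, this is a point of the stated form. The objects $L^\delta,L_0^\delta,\dots,L_4^\delta$ lie in $\mathsf L(\cR)$. Short exact sequences of dg bimodules give triangles, so
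\[Q^\delta\in L_0^\delta\star\Sigma L_1^\delta\star\cdots\star\Sigma^4L_4^\delta
\qquad\text{and}\qquad
S^\delta\in\Sigma^{-1}Q^\delta\star L^\delta\subseteq\mathsf L(\cR)^{\star6}.\]
By Lemma \ref{lem:split}, $A$ is a summand of $S^\delta$.
\end{proof}

\begin{remark}
If $A$ is an ordinary algebra, we may instead apply Theorem \ref{thm:ring} to $S=A$. This gives an ungraded point with $A\in\mathsf L(\cR)^{\star6}$. So for ordinary algebras, Theorems \ref{A} and \ref{B} hold with ungraded coefficients.
\end{remark}

\section{Nilpotence and compactness}

In this section $A\to\cR$ is the point of Theorem \ref{thm:point}, and $B$ is any dg algebra.

\begin{theorem}\label{thm:nil}
Let $M_0\xrightarrow{\theta_1}M_1\to\cdots\xrightarrow{\theta_6}M_6$ be morphisms in $\D(A,B)$ such that each $\cR\otimes_A\theta_i$ is phantom in $\D(\cR,B)$. Then $\theta_6\cdots\theta_1$ is phantom.
\end{theorem}

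\begin{proof}
Say that $L\in\D(A,A)$ \emph{kills} a morphism $\theta$ if $L\otimes_A\theta$ is phantom in $\D(A,B)$.

We first show that every object of $\mathsf L(\cR)$ kills every $\theta_i$. If $L$ is an $A$-$\cR$-bimodule, then $L\otimes_A\theta_i=L\otimes_\cR(\cR\otimes_A\theta_i)$ is phantom by Lemma \ref{lem:phantom}(2). In general, Lemma \ref{lem:phantom}(1) says that $L$ kills $\theta_i$ exactly when
\[H^*\big((L\otimes_A\theta_i)\otimes_{A^{\op}\otimes B}W\big)=0\]
for all $W$. Take $W$ semifree, and represent $\theta_i$ by a map of semifree bimodules. The tensor products may then be computed without resolving $L$, and they commute with filtered colimits in $L$. So the condition passes to filtered colimits, as required.

Next, let $L'\to L\to L''\to\Sigma L'$ be a triangle. Suppose that $L''$ kills $\theta\colon M\to M'$ and that $L'$ kills $\theta'\colon M'\to M''$. Take a map $K\to L\otimes_AM$ with $K$ compact. Its composite to $L''\otimes_AM'$ is zero, so its composite to $L\otimes_AM'$ lifts to $L'\otimes_AM'$. The lift is annihilated by $L'\otimes_A\theta'$. Hence $L$ kills $\theta'\theta$.

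By induction, every object of $\mathsf L(\cR)^{\star6}$ kills $\theta_6\cdots\theta_1$. So does every summand of such an object, and $A$ is one of these.
\end{proof}

\begin{corollary}\label{cor:hh}
Suppose that $A$ is smooth, or that every $H^i(A)$ is finite dimensional. Then the kernel $J$ of $\HH^*(A,A)\to\HH^*(A,\cR)$ satisfies $J^6=0$.
\end{corollary}

\begin{proof}
By adjunction, $\HH^n(A,\cR)=\Hom_{\D(\cR,A)}(\cR,\Sigma^n\cR)$, and the map in question is $\cR\otimes_A-$. So a product of six homogeneous elements of $J$ is a phantom map $A\to\Sigma^nA$. It vanishes, either because $A$ is compact or by Lemma \ref{lem:phantom}(3).
\end{proof}

To pass from nilpotence to compactness we need the following lemma. It is a form of the fact that finitely presented flat functors are projective.

\begin{lemma}\label{lem:two}
Let $M\xrightarrow{f}M'\xrightarrow{g}M''$ be phantom maps in $\D(C)$ whose cones are compact. Then $M$ is compact.
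\end{lemma}

\begin{proof}
Choose triangles
\[\Sigma^{-1}M'\xrightarrow{u}P\xrightarrow{p}M\xrightarrow{f}M',\qquad
\Sigma^{-1}M''\xrightarrow{v}Q\xrightarrow{q}M\xrightarrow{gf}M''.\]
The object $P$ is compact, and so is $Q$ by the octahedral axiom. There is a map $i\colon P\to Q$ with $qi=p$ and $iu=v\circ\Sigma^{-1}g$. We claim that
\begin{equation}\tag{$*$}
ph=0\ \Longrightarrow\ ih=0\qquad\text{for all }h\colon K\to P\text{ with }K\text{ compact}.
\end{equation}
Indeed, such an $h$ factors through $u$, and $iu$ is phantom.

Since $f$ is phantom, every map from a compact object to $M$ factors through $p$. In particular, $q=pr$ for some $r\colon Q\to P$. Put $\varepsilon=ri$. Then $p(1-\varepsilon)=0$, so $i(1-\varepsilon)=0$ by $(*)$, and therefore $\varepsilon^2=\varepsilon$. Let $P_0$ be the summand of $P$ defined by $\varepsilon$.

For compact $K$, the map $\Hom(K,P_0)\to\Hom(K,M)$ induced by $p$ is surjective because $p\varepsilon=p$. It is also injective: if $h=\varepsilon h$ and $ph=0$, then $h=rih=0$ by $(*)$. So $M\cong P_0$.
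\end{proof}

\begin{theorem}\label{thm:compact}
An object $M\in\D(A,B)$ is compact if and only if $\cR\otimes_AM$ is compact in $\D(\cR,B)$.
\end{theorem}

\begin{proof}
The functor $\cR\otimes_A-$ takes the free bimodule to the free bimodule, so it preserves compact objects.

Conversely, suppose that $\cR\otimes_AM$ is compact. Write a semifree resolution of $M$ as a filtered union of finite semifree submodules. By Remark \ref{rem:cells}(2), the identity of $\cR\otimes_AM$ factors through $\cR\otimes_AP$ for one of these submodules $P$. In the triangle
\[P\to M\xrightarrow{\theta_1}M_1\to\Sigma P\]
we then have $\cR\otimes_A\theta_1=0$, and $\cR\otimes_AM_1$ is again compact.

Repeating this gives maps $M\to M_1\to\cdots\to M_{12}$ which have compact cones and are annihilated by $\cR\otimes_A-$. By Theorem \ref{thm:nil}, the composites $M\to M_6$ and $M_6\to M_{12}$ are phantom. Their cones are compact, so Lemma \ref{lem:two} applies.
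\end{proof}

\section{Representability results}

We now apply the previous section to the diagonal bimodule. Von Neumann regularity is preserved by passing to opposites, and so is regularity, by the duality in Remark \ref{rem:cells}(2). We therefore move freely between $R\otimes A$ and $R^{\op}\otimes A$.

\subsection{Some tools for strong generation}

\begin{definition}
We say that $A$ has \emph{weak diagonal level at most $m$} if there is a triangle $P\to A\xrightarrow{\eta}M\to\Sigma P$ in $\D(A,A)$ with $P\in\overline{\langle A^e\rangle}_m$ and $\eta$ phantom.
\end{definition}

The following is the usual argument by resolution of the diagonal, compare \cite{BV,Rou,Lun}.

\begin{lemma}\label{lem:product}
If $A$ has weak diagonal level at most $m$ and $\Perf(B)=\langle B\rangle_r$, then $\Perf(B\otimes A)=\langle B\otimes A\rangle_{mr}$.
\end{lemma}

\begin{proof}
Put $C=B\otimes A$. Let $\mathsf W_s\subseteq\D(C)$ consist of the objects $Z$ such that every map from a compact object to $Z$ factors through an object of $\langle C\rangle_s$. This class is closed under shifts, sums and summands, and its compact objects lie in $\langle C\rangle_s$.

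We claim that $\mathsf W_s\star\mathsf W_{s'}\subseteq\mathsf W_{s+s'}$. Take a triangle $Z'\to Z\to Z''\to\Sigma Z'$ with $Z'\in\mathsf W_s$ and $Z''\in\mathsf W_{s'}$, and a map $K\to Z$ with $K$ compact. Factor $K\to Z''$ through $K''\in\langle C\rangle_{s'}$. The fibre $F$ of $K\to K''$ is compact, and $F\to Z$ lifts to $Z'$. Factor this lift through $K'\in\langle C\rangle_s$. Then $K\to Z$ factors through the homotopy pushout of $K'\leftarrow F\to K$, which lies in $K'\star K''$. This proves the claim.

Now let $E\in\Perf(C)$. As a $B$-module, $E$ is quasi-isomorphic to a filtered union of objects of $\Perf(B)=\langle B\rangle_r$. So the induced module $E\otimes A$ lies in $\mathsf W_r$, and consequently $E\otimes_AP\in\mathsf W_{mr}$. The map $E\otimes_A\eta$ is phantom by Lemma \ref{lem:phantom}(2). Its source $E$ is compact, so it is zero. Thus $E$ is a summand of $E\otimes_AP$, and lies in $\langle C\rangle_{mr}$.
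\end{proof}

\begin{lemma}\label{lem:bar}
Put $M_0=A$, and define triangles in $\D(A,A)$
\[M_i\otimes A\to M_i\xrightarrow{\eta_i}M_{i+1}\to\Sigma(M_i\otimes A),\]
where the first map is the right action. Let $P_m$ be the fibre of the composite $A\to M_m$.
\begin{enumerate}
\item For every point $A\to\cR$, each $\cR\otimes_A\eta_i$ is a ghost.
\item $P_m\in\overline{\langle A^e\rangle}_m$.
\item If $A$ is proper, then $P_m\in\langle A^e\rangle_m$ and $H^*(M_m)$ is finite dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
The action map has the left $A$-linear section $x\mapsto x\otimes1$. So $\eta_i$ is zero in the derived category of left $A$-modules, which gives (1).

It also follows that, as a left module, $M_{i+1}$ is a summand of $\Sigma M_i\otimes H^*(A)$. By induction, each $M_i$ is a summand of a sum of shifts of the left module $A$. Hence $M_i\otimes A\in\overline{\langle A^e\rangle}_1$, and the octahedral axiom gives (2). If $A$ is proper then all of these sums are finite, which gives (3).
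\end{proof}

\subsection{The results}

\begin{theorem}\label{thm:smooth}
For an arbitrary dg algebra $A$, the following are equivalent.
\begin{enumerate}
\item $A$ is smooth.
\item For every graded von Neumann regular algebra $R$, every object of $\D(R,A)$ which is perfect over $R$ is compact.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is the argument of \cite{TV}. If $E\in\D(R,A)$ is perfect over $R$, then $E\otimes_A-$ takes the free bimodule to the compact object $E\otimes A$. So it takes the compact bimodule $A$ to a compact object, and this object is $E$.

Assume (2), and let $A\to\cR$ be the point of Theorem \ref{thm:point}. A quasi-isomorphism of coefficient algebras induces an equivalence of the categories $\D(-,A)$, compatible with forgetting the action of $A$. So (2) also holds with $\cR$ in place of $R$. The bimodule $\cR=\cR\otimes_AA$ is free over $\cR$, hence compact in $\D(\cR,A)$. By Theorem \ref{thm:compact}, $A$ is compact in $\D(A,A)$.
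\end{proof}

\begin{theorem}\label{thm:universal}
For an arbitrary dg algebra $A$, the following are equivalent.
\begin{enumerate}
\item $R\otimes A$ is regular for every ungraded von Neumann regular algebra $R$.
\item $A$ has finite weak diagonal level.
\item $B\otimes A$ is regular for every regular dg algebra $B$.
\end{enumerate}
More precisely, let $R_0$ be as in Theorem \ref{thm:point}. If $\Perf(R_0^{\op}\otimes A)=\langle R_0^{\op}\otimes A\rangle_n$, then the map $A\to M_{12n}$ of Lemma \ref{lem:bar} is phantom.
\end{theorem}

\begin{proof}
Lemma \ref{lem:product} gives (2)$\Rightarrow$(3). Remark \ref{rem:vnr} gives $\Perf(R)=\langle R\rangle_1$ for von Neumann regular $R$, and so (3)$\Rightarrow$(1). By Lemma \ref{lem:bar}(2), the implication (1)$\Rightarrow$(2) follows from the last assertion, which we now prove.

Let $T=k[t^{\pm1}]$, with $|t|=1$. The kernel of the multiplication $T\otimes T\to T$ is a free bimodule on $t\otimes1-1\otimes t$. So $T$ has weak diagonal level at most two. Also $T^{\op}\cong T$, as both are freely generated by an invertible element of degree one. Hence $\cR^{\op}\otimes A$ is quasi-isomorphic to $(R_0^{\op}\otimes A)\otimes T$, and Lemma \ref{lem:product} gives
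\[\Perf(\cR^{\op}\otimes A)=\langle\cR^{\op}\otimes A\rangle_{2n}.\]
By Remark \ref{rem:cells}(3), every composite of $2n$ ghosts in $\D(\cR,A)$ is phantom. So by Lemma \ref{lem:bar}(1), each of the six maps
\[M_0\to M_{2n}\to M_{4n}\to\cdots\to M_{12n}\]
becomes phantom after applying $\cR\otimes_A-$. Their composite is phantom by Theorem \ref{thm:nil}.
\end{proof}

\begin{theorem}\label{thm:proper}
For a proper dg algebra $A$, the three conditions of Theorem \ref{C} are equivalent. If $\Perf(R\otimes A)=\langle R\otimes A\rangle_n$ for every ungraded von Neumann regular algebra $R$, then $A\in\langle A^e\rangle_{12n}$.
\end{theorem}

\begin{proof}
A smooth dg algebra has finite weak diagonal level, so (1)$\Rightarrow$(2) by Theorem \ref{thm:universal}.

Assume (2), and choose $n$ with $\Perf(R_0^{\op}\otimes A)=\langle R_0^{\op}\otimes A\rangle_n$. By Theorem \ref{thm:universal}, the map $A\to M_{12n}$ is phantom. By Lemmas \ref{lem:bar}(3) and \ref{lem:phantom}(3), it is zero. So $A$ is a summand of $P_{12n}\in\langle A^e\rangle_{12n}$. This proves (1) and the bound.

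Assume (3), and put $C=R\otimes A$. Let $E\in\D(C)$ be perfect over $R$. By Remark \ref{rem:vnr}, condition (3) applies to the restriction of $\Hom(-,E)$ to $\Perf(C)$. So this functor is represented by a compact object $K$. The Yoneda lemma gives a map $K\to E$ which induces an isomorphism on cohomology. Hence $E$ is compact, and (1) follows from Theorem \ref{thm:smooth}.

Finally, assume (1). Let $F$ be a cohomological functor on $\Perf(C)$ such that the graded module $F^*=\bigoplus_iF(\Sigma^{-i}C)$ is finitely presented over $R$. We use the standard telescope construction. An element of $F(E)$ is a natural transformation $\Hom(-,E)\to F$, and so induces a map $H^*(E)\to F^*$. Choose a finite sum $E_0$ of shifts of $C$ and an element $\xi_0\in F(E_0)$ such that $H^*(E_0)\to F^*$ is onto.

Suppose that a compact object $E_j$ and an element $\xi_j\in F(E_j)$ have been constructed, with $H^*(E_j)\to F^*$ onto. Since $A$ is proper, $H^*(E_j)$ is finitely presented over $R$. So the kernel of $H^*(E_j)\to F^*$ is finitely generated. Homogeneous generators of it define a map $G_j\to E_j$ from a finite sum of shifts of $C$, and $\xi_j$ restricts to zero on $G_j$. Let $E_{j+1}$ be the cone of this map, and lift $\xi_j$ to $\xi_{j+1}\in F(E_{j+1})$.

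Let $E$ be the homotopy colimit of the $E_j$. On $\Perf(C)$ we get a transformation of cohomological functors
\[\Hom(-,E)\cong\varinjlim\Hom(-,E_j)\longrightarrow F.\]
By construction it is bijective on all shifts of $C$, and hence on all of $\Perf(C)$. In particular $H^*(E)\cong F^*$, so $E$ is perfect over $R$. By Theorem \ref{thm:smooth}, $E$ is compact. This proves (3).
\end{proof}

For ordinary algebras, Proposition \ref{prop:hull} gives a statement with no loss of constants. We write $\fd$ for flat dimension and $\wdim$ for weak global dimension.

\begin{theorem}\label{thm:formula}
For every algebra $A$,
\[\fd_{A^e}A=\sup\{\wdim(R\otimes A): R\text{ a von Neumann regular algebra}\}.\]
\end{theorem}

\begin{proof}
Let $w$ denote the supremum. Let $R$ be von Neumann regular, let $E$ be an $R$-$A$-bimodule, and let $E'$ be an $A$-$R$-bimodule. As all $R$-modules are flat, associativity of derived tensor products gives
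\begin{equation}\tag{$**$}
\Tor_j^{R^{\op}\otimes A}(E,E')\cong\HH_j(A,E'\otimes_RE).
\end{equation}
Hence $w\le\fd_{A^e}A$.

Conversely, assume that $w$ is finite, and let $M$ be an $A$-bimodule. Let $B=A\oplus M$ be the square-zero extension, and choose $B\subseteq R$ as in Proposition \ref{prop:hull}. Formula $(**)$ with coefficient ring $k$ shows that $\HH_j(A,X\otimes Y)=0$ for $j>w$. The same vanishing then holds for every elementary bimodule, and in particular for $R/B$. Formula $(**)$ with $E=E'=R$ shows that $\HH_j(A,R)=0$ for $j>w$. The exact sequence
\[\HH_{j+1}(A,R/B)\to\HH_j(A,B)\to\HH_j(A,R)\]
now gives $\HH_j(A,B)=0$ for $j>w$. As $M$ is a summand of the $A$-bimodule $B$, we get $\HH_j(A,M)=0$ for $j>w$. So $\fd_{A^e}A\le w$.
\end{proof}

\section{Examples}\label{sec:examples}

We finish by showing that noncommutative coefficients are needed. In this section $k=\mathbb C$.

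\begin{example}
Let $W$ be the first Weyl algebra. For every field extension $K$ of $k$, the algebra $K\otimes W$ has global dimension one \cite{Rin}. On the other hand $\HH_2(W,W)\ne0$, see \cite{Sri}. So the supremum in Theorem \ref{thm:formula} cannot be taken over fields.

The algebra $A=W\otimes k[z]/(z^2)$ has infinite global dimension, so it is not smooth. But $K\otimes A$ has no nonzero module of finite dimension over $K$. So condition (2) of Theorem \ref{thm:smooth} holds whenever $R$ is a field.
\end{example}

The next example is finite dimensional, so it has plenty of finite dimensional modules. It uses the Kodaira--Spencer class of a derivation of the ground field. Fix a transcendental number $\lambda$ and a derivation $\partial$ of $\mathbb C$ with $\partial\lambda=1$. Let
\[A_1=\mathbb C\langle x,y\rangle/(x^2,\ y^2,\ xy-\lambda yx)\]
be the four dimensional algebra studied in \cite{BGMS}, and let $A_d=A_1^{\otimes d}$.

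\begin{proposition}
For every $d\ge1$ there is a morphism $\kappa\colon A_d\to\Sigma^2A_d$ in $\D(A_d,A_d)$ with the following properties.
\begin{enumerate}
\item $E\otimes_{A_d}\kappa=0$ for every field extension $K$ of $\mathbb C$ and every $E\in\D(K,A_d)$.
\item $\kappa^d$ is not phantom.
\end{enumerate}
\end{proposition}

\begin{proof}
Use the basis $1,x,y,yx$ of $A_1$, and its tensor power for $A=A_d$. Let $\nabla\colon A\to A$ apply $\partial$ to coordinates. Then
\[\kappa(a,b)=\nabla(ab)-\nabla(a)b-a\nabla(b)\]
is a $\mathbb C$-bilinear Hochschild $2$-cocycle, and so defines the morphism $\kappa$.

For (1), extend $\partial$ to $K$, which is possible in characteristic zero. Represent $E$ by a complex of $K\otimes A$-modules. Complexes of vector spaces split, so the terms of $E$ have $K$-bases in which all entries of the differential are $0$ or $1$. Applying $\partial$ to coordinates gives an operator $\nabla$ on $E$ which commutes with the differential. Put
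\[h(e,a)=\nabla(ea)-\nabla(e)a-e\nabla(a).\]
This is a $K$-linear chain map $E\otimes A\to E$, and expanding the definition gives
\[h(ea,b)-h(e,ab)+h(e,a)b=e\,\kappa(a,b).\]
On the bar resolution of $E$, the right hand side represents $E\otimes_A\kappa$. The left hand side exhibits it as a coboundary. This proves (1).

For (2), it is enough by Lemma \ref{lem:phantom}(3) to show that $\kappa^d\ne0$. First let $d=1$. Then $\kappa(x,y)=yx$, while $\kappa(y,x)=\kappa(x,x)=\kappa(y,y)=0$. Suppose that $\kappa(a,b)=af(b)-f(ab)+f(a)b$ for a linear map $f$. The equation $xf(x)+f(x)x=0$ forces $f(x)\in\beta x+\mathbb C\,yx$ for some scalar $\beta$. Likewise $f(y)\in\gamma y+\mathbb C\,yx$. But then
\[yx=\kappa(x,y)-\lambda\kappa(y,x)=(\beta+\gamma)(xy-\lambda yx)=0,\]
which is false. So the class $\kappa_1\in\HH^2(A_1,A_1)$ of this cocycle is nonzero.

For general $d$, the K\"unneth isomorphism $\HH^*(A_d,A_d)\cong\HH^*(A_1,A_1)^{\otimes d}$ is multiplicative, and it takes $\kappa$ to $\sum_i1\otimes\cdots\otimes\kappa_1\otimes\cdots\otimes1$. So the component of $\kappa^d$ in multidegree $(2,\dots,2)$ is $d!\,\kappa_1^{\otimes d}$, which is nonzero.
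\end{proof}

Thus, for $d\ge6$, the class $\kappa$ vanishes on every complex of modules over every field extension, but by Corollary \ref{cor:hh} it is nonzero at the point of Theorem \ref{thm:point}.

\end{document}
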